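# Maximal finite subgroups of crystallographic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an $n$-dimensional crystallographic group has at most $2^n$ conjugacy classes of maximal finite subgroups if its point group has an abelian subgroup of index at most two. For arbitrary point groups, we reduce Petrunin's question of whether this bound holds to the rationally irreducible case.

## 1. Introduction

A space of non-negative curvature has room for only a few very singular points. Applied to orbit spaces, this principle bounds the number of isolated fixed points of a circle action on a $4$-manifold (see Hsiang and Kleiner [HK] and Searle and Yang [SY]). In arbitrary dimension, Perelman [P] adapted an argument of Danzer and Grünbaum [DG] to show that an $n$-dimensional Alexandrov space of non-negative curvature has at most $2^n$ extremal points. Lebedeva [L] classified the spaces attaining this bound, all of which are flat orbifolds.

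Less is known about singular sets of positive dimension. Fujioka [F] bounded the number of extremal subsets, in the sense of Perelman and Petrunin [PP], by a constant depending on $n$. The sharp bounds are conjectured to be those of the cube: at most $2^n$ minimal and at most $3^n$ primitive extremal subsets (see Kapovitch, Lebedeva and Petrunin [KLP]).

Flat orbifolds are the first case to understand. Let $\Gamma$ be an $n$-dimensional crystallographic group. Denote by $m(\Gamma)$ the number of conjugacy classes of its maximal finite subgroups, and by $s(\Gamma)$ the number of connected strata of $\mathbb R^n/\Gamma$. The two conjectures predict that $m(\Gamma)\le 2^n$ and $s(\Gamma)\le 3^n$, and the first inequality was posed as a question by Petrunin [Pe]. It follows from Perelman's theorem when all singular points are isolated, and from the crystallographic tables when $n\le 3$. We know of no other general case in the literature.

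In this article we allow singular strata of any dimension and prove the following theorem.

**Main Theorem.** *Let $\Gamma$ be an $n$-dimensional crystallographic group with point group $G$. Suppose that for each irreducible summand $W$ of the rational holonomy representation, the image $G_W$ of $G$ in $GL(W)$ satisfies one of the following conditions:*

*(a) $G_W$ acts freely on $W\setminus\{0\}$;*

*(b) $G_W$ has an abelian subgroup of index at most two;*

*(c) $\dim W\le 3$.*

*Then $m(\Gamma)\le 2^n$. If every summand satisfies (a), then also $s(\Gamma)\le 3^n$.*

In particular, both bounds hold for all abelian point groups, and the first holds for all dihedral and dicyclic point groups. Both are attained by the group generated by the reflections in the faces of a cube. The main step is a multiplicative inequality, Theorem 3.2, which holds for every point group. It shows that each bound is true for all crystallographic groups if it is true for the rationally irreducible ones. The first bound also extends to virtually nilpotent groups (see Corollary 4.4).

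**Remark.** This falls short of a complete answer. Petrunin's question remains open for irreducible point groups satisfying none of (a), (b) and (c), and we prove nothing about general Alexandrov spaces.

The paper is organized as follows. Section 2 collects the background we need. Section 3 contains the reduction to the irreducible case, with no restriction on the point group. The Main Theorem is proved in Section 4.

## 2. Preliminaries

In this section we fix notation and recall some facts about crystallographic groups and their singular points.

### 2.1. Crystallographic groups

Let $V$ be a real vector space of dimension $n\geq 1$. A *crystallographic group* is a group $\Gamma$ of affine transformations of $V$ whose translations form a lattice $L$ spanning $V$, and whose linear parts form a finite group $G$, the *point group*. Such a group preserves a Euclidean metric. The *rational holonomy representation* is the representation of $G$ on $V_{\mathbb Q}=L\otimes\mathbb Q$. We call $\Gamma$ *irreducible* if $V_{\mathbb Q}$ is.

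A finite subgroup $H\subset\Gamma$ embeds in $G$. Its fixed point set is a non-empty affine subspace, parallel to the space of vectors fixed by its linear parts. If $H$ is a maximal finite subgroup, it is the isotropy group $\Gamma_x$ of each of its fixed points $x$.

A *cell* is a connected component of a set $\{x\in V:\Gamma_x=H\}$. The connected strata of $V/\Gamma$ are the images of the cells, so $s(\Gamma)$ is the number of $\Gamma$-orbits of cells. We use the notation $m(\Pi)$ for any group $\Pi$ whose finite subgroups have bounded order. Note that $m(\Pi)=1$ if $\Pi$ is torsion free.

The conjugacy classes of isotropy groups in low dimensions are tabulated as Wyckoff positions, and the following can be read off from the tables.

**Theorem 2.1** [IT]. *If $n\le 3$, then $m(\Gamma)\le 2^n$.*

We will also need to count involutions. For an involution $g\in G$, let $L_g^-=\{\ell\in L: g\ell=-\ell\}$. Let $\mathcal I(g)$ be the set of involutions of $\Gamma$ with linear part $g$, taken up to conjugation by $L$.

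**Lemma 2.2.** *The set $\mathcal I(g)$ is either empty or a torsor under $L_g^-/(1-g)L$, which is a quotient of $L_g^-/2L_g^-$. The centralizer of $g$ in $G$ acts on $\mathcal I(g)$ by affine maps. Its orbits correspond to the conjugacy classes of involutions in $\Gamma$ whose linear part is conjugate to $g$.*

*Proof.* Write $t_\ell$ for translation by $\ell$, and let $\gamma$ be an involution with linear part $g$. Then $t_\ell\gamma$ is an involution exactly when $\ell\in L_g^-$. Moreover, $t_\mu\gamma t_{-\mu}=t_{(1-g)\mu}\gamma$, and $(1-g)\ell=2\ell$ for $\ell\in L^-_g$. This proves the first claim.

An element of $\Gamma$ conjugates $\gamma$ to an element with the same linear part exactly when its own linear part $c$ commutes with $g$. It then conjugates $t_\ell$ to $t_{c\ell}$. The remaining claims follow. ∎

### 2.2. Isolated singular points

The next result is the flat case of Perelman's theorem. We include its short proof, which goes back to [DG].

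**Theorem 2.3** [P], [L]. *Let $P$ be the set of points $p\in V$ that are the only fixed point of $\Gamma_p$. Then $P$ consists of at most $2^n$ orbits.*

*Proof.* For $p\in P$, let $D_p$ be the closed Dirichlet cell of $p$ in the orbit $\Gamma p$, and set $Z_p=\{(p+y)/2:y\in D_p\}$. Let $y\in D_p$, let $z=(p+y)/2$, and let $q\in P$.

The centroid of $\Gamma_q\,p$ is fixed by $\Gamma_q$, so it equals $q$. Hence there is an $h\in\Gamma_q$ with $\langle hp-q,y-q\rangle\ge0$, and therefore
$$|y-p|^2\le |y-hp|^2\le |y-q|^2+|p-q|^2.$$
By the parallelogram law,
$$4|z-q|^2=2|y-q|^2+2|p-q|^2-|y-p|^2\ge |y-p|^2=4|z-p|^2.$$
Thus, for $p\ne q$, the set $Z_p\cap Z_q$ lies in the bisector of $p$ and $q$ and has measure zero.

The Dirichlet cells of one orbit tile $V$, so the sets $Z_p$ of one orbit have density $2^{-n}$ in $V$. Hence there are at most $2^n$ orbits. ∎

**Corollary 2.4.** *If $G$ acts freely on $V_{\mathbb Q}\setminus\{0\}$, then $m(\Gamma)\le2^n$ and $s(\Gamma)\le 3^n$.*

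*Proof.* Every non-trivial finite subgroup has exactly one fixed point, so the first bound follows from Theorem 2.3. If $n\ge2$, the complement of the discrete set $P$ is a single cell, and $s(\Gamma)\le 2^n+1\le3^n$. If $n=1$, the quotient is a circle or an interval, and $s(\Gamma)\le 3$. ∎

## 3. Product Decompositions

In this section we prove two general inequalities. The first is purely algebraic.

**Lemma 3.1.** *Let $\pi:\Pi\to\Pi_1$ be a surjective homomorphism of groups whose finite subgroups have bounded order. Then*
$$m(\Pi)\le\sum_F m\big(\pi^{-1}(F)\big),$$
*where $F$ runs over representatives of the conjugacy classes of maximal finite subgroups of $\Pi_1$. If $\ker\pi$ is finite, then $m(\Pi)=m(\Pi_1)$.*

*Proof.* Let $H$ be a maximal finite subgroup of $\Pi$. After conjugating $H$, we may assume that $\pi(H)$ lies in one of the groups $F$. Then $H$ is a maximal finite subgroup of $\pi^{-1}(F)$. Subgroups that are conjugate in $\pi^{-1}(F)$ are conjugate in $\Pi$, and the inequality follows.

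A finite normal subgroup is contained in every maximal finite subgroup, which gives the last claim. ∎

Now suppose that $V_{\mathbb Q}$ is the direct sum of two non-zero $G$-invariant subspaces, and let $V=V_1\oplus V_2$ be the corresponding real decomposition. Every element of $\Gamma$ is a product of affine maps of $V_1$ and $V_2$. We denote the two resulting homomorphisms by $\pi_1$ and $\pi_2$. Set $\Gamma_1=\pi_1(\Gamma)$, and for a finite subgroup $F\subset\Gamma_1$ set
$$\Gamma^F=\pi_2\big(\pi_1^{-1}(F)\big).$$
Geometrically, $V_2/\Gamma^F$ is the fiber of $V/\Gamma\to V_1/\Gamma_1$ over a point with isotropy group $F$.

**Theorem 3.2.** *The groups $\Gamma_1$ and $\Gamma^F$ are crystallographic groups of $V_1$ and $V_2$, respectively. The point group of $\Gamma_1$ is $G|_{V_1}$, and that of $\Gamma^F$ is a subgroup of $G|_{V_2}$. Moreover, the following hold.*

1. *$m(\Gamma)\le\sum_F m(\Gamma^F)$, where $F$ runs over representatives of the conjugacy classes of maximal finite subgroups of $\Gamma_1$.*
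2. *$s(\Gamma)\le\sum_D s(\Gamma^{F_D})$, where $D$ runs over representatives of the orbits of cells of $\Gamma_1$, and $F_D$ is the isotropy group along $D$.*

*Proof.* Since the decomposition is rational, $\pi_1(L)$ is a lattice in $V_1$ and $L\cap V_2$ is a lattice in $V_2$. The first has finite index in $\Gamma_1$, so $\Gamma_1$ is crystallographic.

As $F$ contains no non-trivial translation, we have $\pi_1^{-1}(F)\cap L=L\cap V_2$. This subgroup has finite index in $\pi_1^{-1}(F)$, and $\pi_2$ is injective on it. Hence $\Gamma^F$ is crystallographic, and the map $\pi_1^{-1}(F)\to\Gamma^F$ has finite kernel. The statements on point groups are clear, and Part (1) follows from the two claims of Lemma 3.1.

To prove Part (2), let $D$ be a cell of $\Gamma_1$, let $F=F_D$, and let $D'$ be a cell of $\Gamma^F$. The isotropy group of $(x_1,x_2)\in D\times D'$ is the preimage in $\pi_1^{-1}(F)$ of the isotropy group of $x_2$ in $\Gamma^F$. It is therefore constant on the connected set $D\times D'$, and this set lies in a single cell of $\Gamma$.

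The group $\pi_1^{-1}(F)$ fixes $D$ pointwise and permutes the sets $D\times D'$ with $s(\Gamma^F)$ orbits. Every point of $V$ can be moved by $\Gamma$ into one of these sets, with $D$ one of the chosen representatives. Part (2) follows. ∎

Call a class of faithful rational representations of finite groups *hereditary* if it is closed under restricting to subgroups and passing to subrepresentations. In the latter case the group is replaced by its image.

**Corollary 3.3.** *Let $\mathcal C$ be a hereditary class. If $m(\Gamma)\le 2^{\dim V}$ for all irreducible crystallographic groups with holonomy representation in $\mathcal C$, then this holds for all crystallographic groups with holonomy representation in $\mathcal C$. The same is true of the bound $s(\Gamma)\le3^{\dim V}$.*

*Proof.* We use induction on $\dim V$. If $\Gamma$ is reducible, then the holonomy representations of $\Gamma_1$ and of every $\Gamma^F$ lie in $\mathcal C$. Theorem 3.2 then gives $m(\Gamma)\le 2^{\dim V_1}2^{\dim V_2}$, and likewise $s(\Gamma)\le 3^{\dim V_1}3^{\dim V_2}$. ∎

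Taking $\mathcal C$ to be the class of all representations gives the reduction stated in the introduction.

## 4. Proof of Main Theorem

The representations whose irreducible summands all satisfy (a) form a hereditary class. Corollaries 2.4 and 3.3 therefore prove both bounds for this class. An abelian group acting faithfully and irreducibly over $\mathbb Q$ is a cyclic group of roots of unity acting on a cyclotomic field, and so it satisfies (a). Thus both bounds hold for all abelian point groups.

The representations allowed in the Main Theorem also form a hereditary class. By Corollary 3.3, Corollary 2.4 and Theorem 2.1, it remains to prove the following theorem.

**Theorem 4.1.** *Let $\Gamma$ be irreducible of dimension $n\ge4$. Suppose that $G$ is non-abelian and has an abelian subgroup $A$ of index two. Then $m(\Gamma)\le2^n$.*

If $U$ is an irreducible $A$-submodule of $V_{\mathbb Q}$ and $g\in G\setminus A$, then $V_{\mathbb Q}=U+gU$. An irreducible rational representation of an abelian group is determined by its kernel. We therefore have two cases.

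**Case (A).** The modules $U$ and $gU$ have the same kernel. Then $A$ is cyclic and acts freely on $V\setminus\{0\}$.

**Case (B).** The kernels differ. Then $V=V_1\oplus V_2$, where the summands are rationally irreducible under $A$ and are interchanged by $G\setminus A$. The kernel of $A$ on each summand is non-trivial.

Let $\Gamma_A$ be the preimage of $A$ in $\Gamma$, and let $\tau$ be the number of conjugacy classes of involutions in $\Gamma\setminus\Gamma_A$. We treat the two cases after two lemmas that apply to both.

**Lemma 4.2.** *We have $m(\Gamma)\le m(\Gamma_A)+\tau$.*

*Proof.* We first note that a non-trivial subgroup of $A$ normalized by an element of $G\setminus A$ fixes no non-zero vector. This is clear in Case (A). In Case (B), such a subgroup acts non-trivially on one summand, and hence on both. The image of $A$ on each summand acts freely away from the origin, so the claim follows.

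Let $H$ be a maximal finite subgroup of $\Gamma$, and let $H_A=H\cap\Gamma_A$. If $H\ne H_A$ and $H_A$ is trivial, then $H$ is generated by an involution of $\Gamma\setminus\Gamma_A$. There are at most $\tau$ conjugacy classes of this kind.

In all other cases, $H_A$ is a maximal finite subgroup of $\Gamma_A$, and $H$ is the only maximal finite subgroup of $\Gamma$ containing it. This is obvious if $H=H_A$. Otherwise, by the first paragraph, $H_A$ has a single fixed point $x$. Every finite group containing $H_A$ has a fixed point, and so it fixes $x$. Thus $H=\Gamma_x$ and $H_A=(\Gamma_A)_x$, which proves the claim. These subgroups $H$ therefore fall into at most $m(\Gamma_A)$ classes. ∎

Suppose that $\sigma\in G\setminus A$ is an involution, and write $A$ additively. The involutions of $G\setminus A$ are the elements $b\sigma$ with $(1+\sigma)b=0$. Conjugation by $A$ changes $b$ by an arbitrary element of $(1-\sigma)A$. So the number of conjugacy classes of involutions in $G\setminus A$ is at most the order of
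$$\mathcal H=\ker(1+\sigma)/(1-\sigma)A .$$
This group is annihilated by $2$. In both cases we will see that every involution of $G\setminus A$ has a $(-1)$-eigenspace of dimension $n/2$. Lemma 2.2 then gives
$$\tau\le|\mathcal H|\cdot2^{n/2}.\tag{4.1}$$

To absorb this term we need a bound better than $2^n$ for cyclic groups.

**Lemma 4.3.** *Let $\Delta$ be an irreducible crystallographic group of dimension $e$ whose point group $C$ is cyclic of order $N\ge3$, so that $e=\varphi(N)$ is even.*

1. *If $e=2$, then $m(\Delta)=3$. The maximal finite subgroups have orders $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$, for $N=3$, $4$ or $6$, respectively.*
2. *If $e=4$, then $m(\Delta)\le6$.*
3. *If $e\ge6$, then $m(\Delta)\le\frac58\,2^e$.*

*In particular, $m(\Delta)\le\frac34\,2^e$ in all cases.*

*Proof.* The group $C$ acts on the torus $T$ obtained by dividing by the translations of $\Delta$. An element $c$ of order $d>1$ has
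$$f_d=|\det(1-c)|=\Phi_d(1)^{e/\varphi(d)}$$
fixed points on $T$. Here $\Phi_d(1)=p$ if $d$ is a power of a prime $p$, and $\Phi_d(1)=1$ otherwise. The number $m(\Delta)$ is the number of $C$-orbits in the set $S\subset T$ of points with non-trivial isotropy.

The numbers $f_d$ determine how many points have each isotropy group, and this gives Part (1). For $e=4$ we obtain the following, where each fraction is a number of points divided by the size of their orbits.

| $N$ | $m(\Delta)$ |
|---|---|
| $5$ | $5$ |
| $8$ | $2+\frac22+\frac{12}4=6$ |
| $10$ | $1+\frac42+\frac{15}5=6$ |
| $12$ | $1+\frac33+\frac84+\frac{12}6=6$ |

This proves Part (2).

For Part (3), we estimate
$$m(\Delta)=\frac1N\sum_{x\in S}|C_x|\le\frac2N\sum_{x\in S}(|C_x|-1)=\frac2N\sum_{c\ne1}|\mathrm{Fix}(T;c)|.$$
There is at most one element of order $2$, with $f_2=2^e$. There are at most two of order $3$, with $f_3=3^{e/2}$. For $d\ge4$ we have $f_d\le(3/2)^e$.

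If $N$ is even, then $N\ge14$, and
$$2^{-e}m(\Delta)\le\tfrac17\Big(1+2\big(\tfrac34\big)^3\Big)+2\big(\tfrac34\big)^6<\tfrac58 .$$
If $N$ is odd, then $N\ge7$ and there is no element of order $2$, so
$$2^{-e}m(\Delta)\le\tfrac27\cdot2\big(\tfrac34\big)^3+2\big(\tfrac34\big)^6<\tfrac58 .\qquad∎$$

### 4.1. Proof of Case (A) of Theorem 4.1

If $g\in G$ fixes a non-zero vector, then so does $g^2\in A$, and hence $g^2=1$. So if $G\setminus A$ contains no involution, then $G$ acts freely on $V\setminus\{0\}$ and Corollary 2.4 applies.

Otherwise, let $\sigma\in G\setminus A$ be any involution. Since $G$ is non-abelian, $\sigma\ne-1$, and so $\sigma$ fixes a non-zero rational vector $v$. The subspace $\mathbb Q[A]v$ is $G$-invariant and hence equals $V_{\mathbb Q}$.

This identifies $V_{\mathbb Q}$ with the cyclotomic field of $|A|$-th roots of unity, on which $\sigma$ acts as a field automorphism of order two. Thus $\Gamma_A$ is irreducible, and both eigenspaces of $\sigma$ have dimension $n/2$. As $A$ is cyclic, $|\mathcal H|\le2$. By Lemma 4.2 and Display (4.1),
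$$m(\Gamma)\le m(\Gamma_A)+2\cdot2^{n/2}.$$
By Lemma 4.3, the right-hand side is at most $14$ if $n=4$, and at most $(\frac58+\frac14)2^n$ if $n\ge6$. This proves Case (A).

### 4.2. Proof of Case (B) of Theorem 4.1

Let $C$ be the image of $A$ on $V_1$. It is cyclic of some order $N$, and $e=n/2=\varphi(N)\ge2$. We apply Theorem 3.2 to $\Gamma_A$. The group $(\Gamma_A)_1$ satisfies the hypotheses of Lemma 4.3. The groups $(\Gamma_A)^F$ have abelian point groups, for which the Main Theorem has been proved. Hence
$$m(\Gamma_A)\le\tfrac34\,2^e\cdot2^e=\tfrac34\,2^n.\tag{4.2}$$

If $G\setminus A$ contains no involution, then $\tau=0$ and we are done. So let $\sigma$ be such an involution, and use it to identify $V_2$ with $V_1$. Then $A$ is a subgroup of $C\times C$ that maps onto each factor and meets each factor non-trivially, and $\sigma$ interchanges the factors.

Every involution of $G\setminus A$ interchanges $V_1$ and $V_2$, so Display (4.1) applies. Since $A$ is generated by two elements, $|\mathcal H|\le4$. For $e\ge4$ we obtain
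$$m(\Gamma)\le\tfrac34\,2^n+4\cdot2^e\le2^n.$$

It remains to consider $e=2$, where $n=4$ and $N\in\{3,4,6\}$. Here Display (4.2) reads $m(\Gamma_A)\le12$. The group $\mathcal H$ depends only on the Sylow $2$-subgroup of $A$. If this is the whole Sylow $2$-subgroup of $C\times C$, then $\mathcal H=0$, so $\tau\le4$ and $m(\Gamma)\le16$.

There are only two other possibilities for $A$.

(i) $N=6$, and $A$ is generated by $(-1,-1)$ and the Sylow $3$-subgroup of $C\times C$.

(ii) $N=4$, and $A=\{(x,y)\in C\times C:y=\pm x\}$.

In both, $|\mathcal H|=2$, and $G$ contains the central element $c=(\zeta,\zeta)$, where $\zeta$ generates $C$.

Let $g\in G\setminus A$ be an involution. We bound the number of orbits of $c$ on $\mathcal I(g)$, a set with $0$, $1$, $2$ or $4$ elements. The lattice $L^-_g$ is a free module of rank one over $\mathbb Z[\zeta]$, with $c$ acting as $\zeta$. If $\mathcal I(g)$ has four elements, then by Lemma 2.2 it is a torsor under $\mathbb Z[\zeta]/2$, on which $c$ acts as an affine map with linear part $\zeta$.

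In case (i), $1-\zeta$ is a unit. This affine map then has exactly one fixed point, and hence two orbits. So $c$ always has at most two orbits on $\mathcal I(g)$. By Lemma 2.2, $\tau\le4$, and $m(\Gamma)\le12+4=16$.

In case (ii), the affine map has at most two fixed points, and hence at most three orbits. Thus $\tau\le6$, and it suffices to show that $m(\Gamma_A)\le10$.

By Lemma 4.3, the maximal finite subgroups $F$ of $(\Gamma_A)_1$ have orders $4$, $4$ and $2$. An element of $A$ that has order four on $V_1$ also has order four on $V_2$. So for $|F|=4$, the point group of $(\Gamma_A)^F$ is cyclic of order four, and $m((\Gamma_A)^F)=3$. For $|F|=2$, we have $m((\Gamma_A)^F)\le4$. Part (1) of Theorem 3.2 gives $m(\Gamma_A)\le3+3+4=10$, so $m(\Gamma)\le16$.

This completes the proof of Theorem 4.1, and with it the proof of the Main Theorem. ∎

Finally, since Lemma 3.1 is algebraic, the bound extends from lattices to nilpotent groups.

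**Corollary 4.4.** *Let $\Pi$ contain a finitely generated, torsion free, nilpotent normal subgroup $\Lambda$ of finite index and Hirsch length $h$. If $\Pi/\Lambda$ has an abelian subgroup of index at most two, then $m(\Pi)\le2^h$.*

*Proof.* We use induction on $h$, the case $h=0$ being trivial. The center $Z$ of $\Lambda$ is normal in $\Pi$ and free abelian of some rank $k\ge1$, and $\Lambda/Z$ is torsion free. By induction, $m(\Pi/Z)\le2^{h-k}$.

Let $F\subset\Pi/Z$ be finite, with preimage $\Pi_F$. Since $H^2(F;Z\otimes\mathbb R)=0$, the group $\Pi_F$ acts affinely on $Z\otimes\mathbb R$, with $Z$ acting by translations. The kernel of this action is finite. The image is a crystallographic group whose point group is a quotient of a subgroup of $\Pi/\Lambda$, because $\Lambda$ centralizes $Z$.

The Main Theorem and Lemma 3.1 give $m(\Pi_F)\le2^k$. A second application of Lemma 3.1 gives $m(\Pi)\le2^{h-k}\,2^k=2^h$. ∎
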